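# A necessary and sufficient condition for convergence of the groups posterior distribution in latent or stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the posterior distribution of the groups in a latent or stochastic block model concentrates on the true partition. The entries may follow arbitrary laws, which may change with the size of the data, and the two dimensions of the matrix may grow at unrelated rates. We prove that the posterior concentrates if and only if it does so among the configurations that differ from the true one in at most two labels, and we express this condition through explicit error probabilities. Two cannot be replaced by one: in some models every label can be recovered from the data and the other labels, although the partition cannot be recovered. For the usual parametric families, dense or sparse, we obtain an exact threshold, together with uniform convergence over a neighbourhood of the true parameter whose radius has the best possible order.

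**Keywords:** co-clustering; exact recovery; latent block model; posterior distribution; stochastic block model.

## 1. Introduction

Block models describe a data matrix whose rows and columns belong to unobserved groups, the law of each entry being determined by the groups of its row and column. In the latent block model (LBM, [12]), rows and columns are partitioned separately. In the stochastic block model (SBM, [13]), they index the nodes of a graph and share one partition. In both cases one usually estimates the parameter and then maximises the posterior distribution of the groups. We ask when this posterior concentrates on the true partition.

Celisse, Daudin and Pierre [7] proved concentration for the dense binary SBM. Mariadassou and Matias [16] treated the two models together. For an $n\times m$ matrix with $m\le n$ and a density $\xi$ of non-null entries, they obtained convergence near the true parameter when $m\xi/\log n\to\infty$. They assume a concentration inequality for likelihood ratios, bounded Kullback–Leibler divergences, a Lipschitz condition and a fixed group of symmetries. These conditions are sufficient but not necessary.

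The question has since been studied mostly under the name of exact recovery. For binary graphs of logarithmic degree, the threshold was found in [2, 17] for two symmetric groups and in [3] for general positive connectivity matrices, zero entries being discussed there separately. Thresholds valid up to a factor $1+o(1)$ are known for categorical entries [19], for arbitrary laws when there is one intra-group and one inter-group law [4], and for general block laws under a convergence and strict concavity assumption [9]. Likelihood and variational procedures are analysed in [8, 15], and the posterior of two-group graphs in [14].

Results that resolve the critical window concern particular families. Mossel, Neeman and Sly [17] gave a necessary and sufficient condition for the binary planted bisection model, and [10] studies the window for Gaussian weights. For binary models with comparable positive probabilities, Zhou and Amini [21], Zhou and Li [22] and Zhou [20] come within a constant factor of an oracle that classifies one vertex knowing all the other labels. These works suggest a general principle (see [1]): the partition can be recovered precisely when this oracle makes no mistake with high probability.

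We decide this principle with no restriction on the laws or on the shape of the matrix. It is false, and the following statements replace it.

- The posterior converges if and only if it converges among the configurations at distance at most **two** from the truth (Theorem 1).
- The one-vertex oracle gives the right condition when $m$ is polynomially smaller than $n$. Otherwise one two-vertex error probability must be added (Theorem 2). The one-vertex condition can be wrong by a factor $\log n$, and by no more (Section 4).
- For the parametric families of [16], the condition is an explicit threshold on Chernoff informations. As soon as it holds, convergence is uniform over parameters within $O(1/\log n)$ of the truth, and this order is optimal (Theorem 3).

As in [2, 3, 17], we first locate the partition approximately and then study local changes. We borrow two standard devices from statistical mechanics: the exchangeability of the truth and a posterior draw (Nishimori's identity), and the expansion over connected clusters. The number of groups is fixed throughout. We propose no algorithm, and we do not treat the recovery of one side when the other is unrecoverable, for which see [6, 18].

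Section 2 sets up the model, and Section 3 contains the general results. Section 4 gives the counterexample. Section 5 deals with parametric families and estimated parameters. Three technical proofs are in the Appendix.

## 2. Model and notation

### 2.1. Model and assumptions

Each *vertex* carries a latent label, and the labels are independent.

**LBM.** The vertices are $n$ rows, with labels of law $\alpha$ on $\{1,\dots,Q\}$, and $m\le n$ columns, with labels of law $\beta$ on $\{1,\dots,L\}$. Rows and columns are the two *sides*. An *entry* is a pair made of a row and a column.

**SBM.** The vertices are $n$ nodes with labels of law $\alpha$, and we set $m=n$, $L=Q$. There is one side, opposite to itself. An entry is a pair of distinct nodes.

Let $Z$ be the configuration of all labels. In the LBM, let $W$ be its column part. Given $Z$, the observations $X_\tau$ at the entries $\tau$ are independent, with law $F_{ql}$ when the two labels are $q$ and $l$. In the SBM, $F_{ql}=F_{lq}$. (Section 3 also covers directed graphs: take $(X_{ij},X_{ji})$ as one entry, so that $F_{lq}$ is $F_{ql}$ with its coordinates exchanged.)

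**Assumption 1.** The numbers $Q,L\ge2$ are fixed, all group proportions are at least a fixed $\mu_{\min}>0$, and $m\to\infty$.

The laws $F_{ql}$ are arbitrary. They may depend on $n$, and so may the sample space and the proportions.

We identify laws with their densities relative to a dominating measure. For a configuration $x$, let $f_x^\tau$ be the law of $X_\tau$, let $P_x=\prod_\tau f_x^\tau$, and let $\mu(x)$ be the prior probability. The posterior is $p(x)\propto\mu(x)P_x(X)$. The *line* of a vertex $v$ is the set of entries containing $v$, and $P_x^v$ is its law. We write $N_v$ for the size of the side of $v$ and $N'_v$ for the size of the opposite side. Formulas written for a row are to be transposed for a column.

Limits of random variables are in probability, and w.h.p. means with probability tending to one. Inequalities are meant for large $n$. The positive constants $c,C$ may change from line to line.

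For two laws, put
$$\varepsilon(P,P')=\int P\wedge P',\qquad \rho(P,P')=\int\sqrt{PP'},\qquad H^2(P,P')=1-\rho(P,P').$$
Thus $H$ is the Hellinger distance, and $\varepsilon$ is the smallest sum of the two error probabilities of a test. We use the following elementary inequalities, where $0<t\le1$:
$$\tfrac12\rho^2\le\varepsilon\le\rho,\qquad 1-\sum_jH^2(P_j,P'_j)\le\rho(\otimes P_j,\otimes P'_j)\le e^{-\sum_jH^2(P_j,P'_j)},\tag{1}$$
$$\varepsilon(P,P')\,\varepsilon(A,A')\le\varepsilon(P\otimes A,P'\otimes A')\le\varepsilon(P,P'),\tag{2}$$
$$P(P>e^tP')\le 18\,t^{-2}H^2(P,P'),\qquad P'(B)\le2P(B)+4H^2(P,P').\tag{3}$$

Suppose next that $P,P'$ are product laws in which $r$ coordinates, including $j$, have the same pair of marginals. If $B$ has probability at most $b$ under one of these two marginals, then for each integer $K\ge1$,
$$\int_{X_j\in B}P\wedge P'\le K\varepsilon(P,P')/r+b\,(rb)^K.\tag{4}$$
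Indeed, let $M$ count the $r$ coordinates falling in $B$. Then $r$ times the left side is $\int M\,(P\wedge P')$, and $M\le K+M1\{M>K\}$.

To show that a sum of nonnegative variables tends to zero, we use $1\wedge\sum R_i\le\sum(1\wedge R_i)\le\sum\sqrt{R_i}$. For a likelihood ratio $R=P'/P$, the expectations under $P$ of $1\wedge R$ and $\sqrt R$ are $\varepsilon(P,P')$ and $\rho(P,P')$.

### 2.2. Equivalent configurations and local changes

A *relabelling* $\sigma$ permutes the labels of each side. The class $[x]$ consists of all the $\sigma x$. We say that the posterior *converges* if $p([Z])\to1$. Put
$$h_\sigma=\max_{q,l}H^2(F_{ql},F_{\sigma(q)\sigma(l)}).$$
We allow approximate symmetries, so $h_\sigma$ may tend to zero at any rate.

A *flip* $u$ gives one vertex a different label. Two flips are *adjacent* if their vertices form an entry. For a set $S$ of flips at distinct vertices, $x^S$ is the resulting configuration. Define
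$$R(S)=\frac{P_{Z^S}(X)}{P_Z(X)},\qquad\Lambda_k=\sum_{|S|=k}R(S).$$
For a flip $u$ at $v$, write $N_u=N_v$, $N'_u=N'_v$ and
$$\varepsilon_x(u)=\varepsilon(P^v_x,P^v_{x^u}),\qquad\rho_x(u)=\rho(P^v_x,P^v_{x^u}),\qquad D_x(u)=\sum_{\tau\ni v}H^2(f^\tau_x,f^\tau_{x^u}).$$
We omit $x$ when $x=Z$, and put $D(S)=\sum_{u\in S}D(u)$. Finally, let
$$\lambda_1(x)=\max_uN_u\,\varepsilon_x(u),\qquad\lambda_2=\sum_{T}\mathbb E[Y_T\mid Z],\qquad Y_T=\frac{R(T)}{1+R(u)+R(u')+R(T)},\tag{5}$$
where $T=\{u,u'\}$ ranges over adjacent pairs.

Both $\lambda_1=\lambda_1(Z)$ and $\lambda_2$ depend on $Z$ only through its group sizes. The first measures the expected number of mistakes of the one-vertex oracle. The second counts double mistakes when two labels are hidden together.

### 2.3. Most likely configurations

A configuration is *balanced* if, on each side of size $N$, every group size is within $N^{2/3}$ of its expectation. W.h.p. $Z$ is balanced.

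When $\lambda_1\to0$, fix a deterministic $\delta\to0$ such that $\lambda_1\le\delta$ w.h.p. Call $x$ *regular* if it is balanced and $\lambda_1(x)\le\delta$. In the LBM this is one condition on the row labels and one on the column labels, so we may speak of a regular labelling of either side.

**Lemma 1.** *Let $x$ be regular and let $u$ be a flip from $q$ to $q'$. Then, for all $l$,*
$$H^2(F_{ql},F_{q'l})\le CD_x(u)/N'_u,\qquad\rho_x(u)\le N_u^{-1/2},\qquad D_x(u)\ge c\min(\log N_u,N'_u).$$
*If $m/\log n\to\infty$, then $D_x(u)\ge(\frac12-o(1))\log N_u$.*

*Proof.* The first bound holds because every opposite group has at least $cN'_u$ members. The second follows from (1). For $0<t<1$, either some entry of the line has $H^2>t$, and then $D_x(u)\ge ctN'_u$, or $D_x(u)\ge-(1-t)\log\rho_x(u)$. Take $t=1/2$, and then $t=(\log n/m)^{1/2}$. ∎

## 3. Groups posterior distribution

### 3.1. Preliminary results

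The first result compares a test with a perturbed version of itself. It needs no bound on likelihood ratios.

**Lemma 2.** *Let $a,b,a',b'$ be product laws on one product space, and let $K\ge1$ be an integer. Assume that each pair $(a_j,b_j)$ occurs for at least $20K$ coordinates. With $\gamma=H^2(a,a')+H^2(b,b')$,*
$$\varepsilon(a,b')\le C_K\{\varepsilon(a,b)+\varepsilon(a',b')+\gamma^K\}.$$

Let $Z'$ be a draw from the posterior, with column part $W'$. Then $(X,Z')$ has the same law as $(X,Z)$. A set of flips is *$\kappa$-small* if it has at most $Nn^{-\kappa}$ flips on each side of size $N$. For column labellings $w,w'$ and a permutation $s$ of the row labels, put
$$\Gamma_s(w,w')=n\sum_j\sum_qH^2(F_{qw_j},F_{s(q)w'_j}).$$

**Proposition 1 (Localisation).** *Assume $\lambda_1\to0$.*

*(a) If $\log m/\log n$ is bounded away from zero, there is $\kappa\in(0,\frac12]$ such that $m\ge n^\kappa$ and, w.h.p., $Z'=\sigma Z^S$ for some $\kappa$-small $S$ and some $\sigma$ with $nh_\sigma\le n^{-\kappa}$.*

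*(b) If $m=n^{o(1)}$, there is $\kappa>0$ such that, w.h.p., some $\sigma$ with row permutation $s$ satisfies $nh_\sigma\le m^{-\kappa}$ and $\Gamma_s(W,W')\le m$.*

These two results are proved in the Appendix. We now study small sets of flips through the ratios
$$R^\sigma(S)=\prod_{\tau\text{ meeting }S}\frac{f^\tau_{\sigma Z^S}(X_\tau)}{f^\tau_Z(X_\tau)},$$
which equal $R(S)$ when $\sigma=\mathrm{Id}$. For the rest of this subsection, $m\ge n^\kappa$ with $0<\kappa\le\frac12$, we condition on a regular $Z$, and $nh_\sigma\le n^{-\kappa}$.

Let $u,u'$ be adjacent flips sharing the entry $\tau$. Here $u'$ is the column flip in the LBM, and the flip at the node of larger index in the SBM. Put
$$f_{00}=f_Z^\tau,\quad f_{10}=f^\tau_{\sigma Z^u},\quad f_{01}=f^\tau_{\sigma Z^{u'}},\quad f_{11}=f^\tau_{\sigma Z^{\{u,u'\}}},\quad h=\frac{D(u)}m,\quad h'=\frac{D(u')}n.$$
By Lemma 1, $h_\sigma\le h\wedge h'$. Hence $H^2(f_{00},f_{01})$ and $H^2(f_{10},f_{11})$ are at most $Ch'$, and all squared distances among the four laws are at most $C(h+h')$.

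Given $0<t\le1$, call $u,u'$ *linked* if $X_\tau\in A=A_0\cup A_1$, where
$$A_0=\{f_{00}>e^tf_{01}\},\qquad A_1=\{f_{11}>e^tf_{10}\}.$$
By (3) and the Cauchy–Schwarz inequality,
$$f_{00}(A_0)+f_{11}(A_1)\le\frac{Ch'}{t^2},\qquad f_{00}(A)+f_{11}(A)\le\frac{C(h+h')}{t^2},\qquad\int_A\sqrt{f_{00}f_{11}}\le\frac{C\{D(u)+D(u')\}}{t^2\sqrt{nm}}.\tag{6}$$

Let $u$ belong to a $\kappa$-small set $S$. The entries joining $u$ to vertices outside $S$ carry a fraction $1-O(n^{-\kappa})$ of $D(u)$. The relabelling moves their laws by a total squared distance at most $nh_\sigma$. The triangle inequality and (1) therefore give
$$\prod_{\text{these entries}}\rho(f^\tau_Z,f^\tau_{\sigma Z^u})\le e^{-(1-o(1))D(u)}.\tag{7}$$

Call a flip or an adjacent pair $T$ *cheap* if $D(T)\le3\log n$. By (7),
$$\sum_{T\text{ not cheap}}\mathbb E\big(e^{D(T)/2}R^\sigma(T)\big)^{1/2}\le n^{-1/4+o(1)}.\tag{8}$$
For a cheap flip, (1), (2) and Lemma 1 show that deleting $O(N'_un^{-\kappa})$ entries of its line multiplies $\varepsilon(u)$ and $\rho(u)$ by at most a constant. We call this the *deletion bound*.

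Let $B_1^\sigma=\sum_uR^\sigma(u)$, and let $B_2^\sigma$ be the sum of $R^\sigma(T)$ over cheap linked pairs. Let $\rho_{\rm r},\rho_{\rm c}$ be the maxima of $\rho(u)$ on the two sides. Then (6) and the deletion bound give
$$\mathbb E\sqrt{B_2^{\rm Id}}\le Ct^{-2}\sqrt{nm}\,\rho_{\rm r}\rho_{\rm c}\log n.\tag{9}$$

**Proposition 2 (Expansion).** *Take $t=(\log n)^{-2}$ and $0\le\eta=\eta_n\le\kappa/2$. Uniformly over regular $Z$, w.h.p.,*
$$\sum_{S\ne\emptyset,\ \kappa\text{-small}}e^{\eta D(S)}R^\sigma(S)\le\exp\{e^6n^{3\eta}(B_1^\sigma+B_2^\sigma)+o(1)\}-1.$$

*Proof.* Write $[\,\cdot\,]$ for truncation to $[-t,t]$. For adjacent flips, set
$$\psi=[\log(f_{11}/f_{10})]-[\log(f_{01}/f_{00})],$$
evaluated at $X_\tau$, with $0/0=1$. If the flips are not linked, then $f_{11}f_{00}\le e^\psi f_{10}f_{01}$. Let $\Psi(S)$ be the sum of $\psi$ over the adjacent pairs in $S$. With $T$ ranging over the connected components of $S$ for the links, we obtain
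$$R^\sigma(S)\le\exp\Big\{\Psi(S)-\sum_T\Psi(T)\Big\}\prod_TR^\sigma(T).\tag{10}$$

We first bound $\Psi$ uniformly. Put $y_{ab}=\sqrt{f_{ab}/f_{00}}-1$ and $y^2=y_{10}^2+y_{01}^2+y_{11}^2$. Then $|\mathbb Ey_{ab}|$ and $\mathbb Ey^2$ are at most $C(h+h')$. Use Taylor's formula when $y\le t/10$, and $|\psi|\le2t$ otherwise. This gives
$$|\psi-2(y_{11}-y_{10}-y_{01})|\le Cy^2/t,\qquad\psi^2\le Cy^2.$$
Since $|\psi/t|\le2$, it follows that $\log\mathbb Ee^{\pm\psi/t}\le C(h+h')/t^2$. The sum of $h+h'$ over the adjacent pairs of a $\kappa$-small set $S$ is at most $Cn^{-\kappa}D(S)$. By independence,
$$\mathbb P\big(|\Psi(S)|>D(S)/\log n\big)\le2\exp\{-D(S)\log n+Cn^{-\kappa}t^{-2}D(S)\}\le2e^{-D(S)(\log n)/2}.$$
As $D(u)\ge c\log n$, these bounds sum to $o(1)$ over all nonempty $S$. Put $\eta'=\eta+2/\log n$. By (10), the sum in the statement is w.h.p. at most
$$\exp\Big\{\sum_{T\text{ connected, }\kappa\text{-small}}e^{\eta'D(T)}R^\sigma(T)\Big\}-1.$$
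By (8), the sets with $|T|\le2$ contribute at most $e^6n^{3\eta}(B_1^\sigma+B_2^\sigma)+o(1)$ to the exponent, w.h.p.

A connected set of $k\ge3$ flips contains a spanning tree of links. Write $D_1,\dots,D_k$ for its values of $D(u)$. Apply (6) on the tree edges, with $D_i+D_j\le D_iD_j$, and apply (7) on the entries leaving $T$. The remaining affinities are at most one. Cayley's formula gives
$$\sum_{\text{trees}}\ \prod_{\text{edges }ij}D_iD_j=\Big(\prod_i D_i\Big)\Big(\sum_i D_i\Big)^{k-2},\qquad\text{and}\qquad\frac{(\sum_i D_i)^{k-2}}{k!}\le(\log n)^ke^{\sum_i D_i/\log n}.$$
By Lemma 1, the sum of $D(u)e^{-(1-\eta/2-o(1))D(u)}$ over a side of size $N$ is at most $N^{1/2}n^{\eta/4+o(1)}$. In the LBM, a connected set contains a column. Therefore, in both models,
$$\sum_{|T|=k}\mathbb E\Big[\big(e^{\eta'D(T)}R^\sigma(T)\big)^{1/2};\,T\text{ connected}\Big]\le\frac{m^{1/2}n^{(k-1)/2}}{(nm)^{(k-1)/2}}\,n^{k(\eta/4+o(1))}\le n^{-k(\kappa/24-o(1))}.$$
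The last step uses $(k-2)/2\ge k/6$. The $o(1)$ is uniform in $k$, so the sum over $k\ge3$ tends to zero. ∎

### 3.2. Convergence of the posterior distribution

**Theorem 1.** *Under Assumption 1, in the LBM and in the SBM, the following are equivalent.*

1. *The posterior converges: $p([Z])\to1$.*
2. *Some estimator, which may use the true parameter, belongs to $[Z]$ w.h.p.*
3. *$\Lambda_1+\Lambda_2\to0$.*

Prior probabilities change by a bounded factor under two flips. Condition 3 thus says that the posterior, restricted to the Hamming ball of radius two around $Z$, concentrates on $Z$. The next theorem gives its numerical form.

**Theorem 2.** *Under Assumption 1:*

*(a) In the LBM with $m\le n^{1-\zeta}$ for a fixed $\zeta>0$, the posterior converges if and only if $\lambda_1\to0$.*

*(b) In the SBM, and in the LBM with $m=n^{1-o(1)}$, it converges if and only if $\lambda_1+\lambda_2\to0$.*

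*(c) In all cases, $\lambda_1\to0$ is necessary and $\lambda_1\log m\to0$ is sufficient.*

Every sequence of models has a subsequence of type (a) or (b), so these two criteria cover all shapes.

*Proof of Theorem 1.*

**Step 1: the direct implications.** Condition 1 means that $Z'\in[Z]$ w.h.p., which gives 2. Conversely, an estimator that lies in $[Z]$ w.h.p. also lies in $[Z']$ w.h.p., which gives 1.

For every $\sigma$, we have $\mathbb E[p(\sigma Z)/p(Z)]\le1$. So $p([Z])/p(Z)$ is bounded in probability, and 1 implies $\sum_{y\notin[Z]}p(y)/p(Z)\to0$. For balanced $Z$ and $1\le|S|\le2$, we have $Z^S\notin[Z]$. This proves 3.

**Step 2: condition 3 implies $\lambda_1\to0$.** We use Finner's inequality [11]: if nonnegative variables $\chi_v$ are functions of independent variables, each of which enters at most two of them, then $\mathbb E\prod\chi_v\le\prod(\mathbb E\chi_v^2)^{1/2}$. Take $\chi_v=1-1\wedge\sum_{u\text{ at }v}R(u)$. Given a balanced $Z$,
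$$\mathbb E\prod_v\chi_v\le\exp\Big\{-\tfrac12\sum_v\max_{u\text{ at }v}\varepsilon(u)\Big\}\le e^{-c\lambda_1}.$$
Since $\prod\chi_v\ge1-\Lambda_1\to1$, the claim follows.

It remains to deduce 1 from 3. By passing to subsequences, we may assume that one of the two cases of Proposition 1 holds.

**Step 3: the case $m\ge n^\kappa$.** Take $\kappa$ from Proposition 1(a). Say that a regular configuration $x$ is *stable* if
$$\prod_{\tau\text{ meeting }S}f^\tau_y(X_\tau)<\prod_{\tau\text{ meeting }S}f^\tau_x(X_\tau)$$
whenever $y=\sigma x^S$ is regular, $S$ is nonempty and $\kappa$-small, and $nh_\sigma\le n^{-\kappa}$. This relation between $x$ and $y$ is symmetric, so two stable configurations cannot be so related.

If $Z$ is stable w.h.p., then so is $Z'$, and Proposition 1(a) gives $Z'\in[Z]$ w.h.p. By Proposition 2 with $\eta=0$, it is enough to show $B_1^\sigma+B_2^\sigma\to0$ for each $\sigma$ for which such a $y$ exists, with $x=Z$.

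*Single flips.* The configurations $\sigma Z$ and $y$ differ on a fraction at most $n^{-\kappa}$ of each side. Consider a flip of $\sigma Z$. By symmetry within groups, we may place it at a vertex where $\sigma Z$ and $y$ agree. If $D_{\sigma Z}>3\log n$ for this flip, its overlap $\varepsilon$ is at most $n^{-3}$. Otherwise, delete the entries on which the two lines differ and apply (2) and the deletion bound. This shows $\lambda_1(\sigma Z)\le C\delta+n^{-2}$.

Now apply Lemma 2 to the laws of the line of $u$ under $Z$, $Z^u$, $\sigma Z$ and $\sigma Z^u$. Here $\gamma\le2n^{-\kappa}$, and we take $K\ge2/\kappa$. We obtain
$$\mathbb E[1\wedge R^\sigma(u)]\le C(\delta/N_u+n^{-2}).$$
Hence $B_1^\sigma\to0$.

*Pairs.* Fix an integer $r>12/\kappa$. The pairs with $R^\sigma(T)\le e^{r+1}R(T)$ contribute at most $e^{r+1}\Lambda_2\to0$.

For any other cheap linked pair, divide the unshared entries of its two lines into $r$ blocks. Do this so that each block has at most a fraction $2/r$ of the entries from each line to each group. The density under $\sigma Z^T$ exceeds $e$ times the density under $Z^T$, either on one block or on the shared entry. We bound the expectation of $\sqrt{R^\sigma(T)}$ in each case.

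- On a block, (3) and Cauchy–Schwarz give a factor $Cn^{-\kappa/2}$. As in (7), the other blocks give $e^{-(1-2/r-o(1))D(T)}\le n^{6/r+o(1)}(nm)^{-1/2}$. The link gives $n^{o(1)}(nm)^{-1/2}$.
- On the shared entry, the factor is $C\sqrt{f_{00}(A)h_\sigma}\le n^{-\kappa/2+o(1)}(nm)^{-1/2}$. The other entries give $n^{o(1)}(nm)^{-1/2}$.

There are $O(nm)$ pairs, so the total is at most $n^{6/r-\kappa/2+o(1)}\to0$. Thus $B_2^\sigma\to0$.

**Step 4: the case $m=n^{o(1)}$.** Here we use only $\lambda_1\to0$. Write $P_{q,w}=\otimes_jF_{qw_j}$, and take $\kappa$ from Proposition 1(b). We claim that $Z$ has the following two properties w.h.p.

- **(R)** For every row $i$, every $q'\ne Z_i$, and every $(s,w')$ with $w'$ regular and $\Gamma_s(W,w')\le m$, we have $P_{s(q'),w'}(X_{i\cdot})<P_{Z_i,W}(X_{i\cdot})$.
- **(C)** For every column flip $u$, and every $\sigma$ such that $nh_\sigma\le m^{-\kappa}$ and the row part of $\sigma Z$ is regular, we have $R^\sigma(u)<1$.

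Then $Z'$ has the corresponding properties w.h.p. Take $\sigma$ and $s$ from Proposition 1(b). If $Z'_i\ne s(Z_i)$ for a row $i$, then (R) for $Z$ and (R) for $Z'$ give opposite strict inequalities. So the row parts of $Z'$ and $\sigma Z$ agree. The same argument with (C) then gives $Z'=\sigma Z$.

Property (C) follows from Lemma 2 with $\gamma\le2m^{-\kappa}$, which gives $\mathbb P(R^\sigma(u)\ge1)\le C(\delta/m+m^{-2})$.

To prove (R), fix a regular $W$ and $q\ne q'$, and put $a=P_{q,W}$, $b=P_{q',W}$. For each admissible $(s,w')$, put $a'=P_{s(q),w'}$ and $b'=P_{s(q'),w'}$. These are within squared distance $m/n$ of $a$ and $b$.

The factor $b'_j$ takes at most $QL$ values $g$. For each of them, the set $B=\{g>e^{1/m}b_j\}$ has $g(B)\le18m^3/n$. Let $b^{j,g}$ be $b$ with its $j$-th factor replaced by $g1_B$. Expanding the product of the inequalities $b'_j\le e^{1/m}b_j+\sum_gg1_B$ gives
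$$\max_{(s,w')}b'\le e\,b+e\sum_{j,g}b^{j,g}+\nu,$$
where $\nu$ has mass $n^{-2+o(1)}$. The probability under $a$ that $\max b'\ge a$ is therefore at most
$$e\delta/n+e\sum_{j,g}\int a\wedge b^{j,g}+n^{-2+o(1)}.$$
Fix $(j,g)$ and choose an admissible $(s,w')$ with $b'_j=g$. Split the last integral into three parts.

- Consider the set where $\prod_{k\ne j}b_k>e\prod_{k\ne j}b'_k$. By (3), its $b^{j,g}$-mass is $n^{-2+o(1)}$.
- Consider the set where $a>e^3a'$. Divide the columns into three blocks, each containing at least a quarter of every group of $W$. On one block, $a$ exceeds $ea'$, an event of $a$-probability at most $Cm/n$. Some other block does not contain $j$. By Lemma 1, the affinity of $a$ and $b$ on that block is at most $e^{-c\min(m,\log n)}$. Cauchy–Schwarz bounds this part by $Cm^2n^{-1}e^{-c\min(m,\log n)}=o(1/(nm))$.
- Elsewhere, $a\wedge b^{j,g}\le e^3(a'\wedge b')1\{X_{ij}\in B\}$. Apply (4) with $K=1$ to the columns having label $w'_j$ under $w'$. This part is at most $C\delta/(nm)+n^{-2+o(1)}$.

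Summing over $(j,g)$, each row violates (R) with probability $o(1/n)$. This completes the proof. ∎

*Proof of Theorem 2.* The necessity of $\lambda_1\to0$ was shown in Steps 1 and 2. Assume this condition. It implies $\Lambda_1\to0$. By Step 4 and a subsequence argument, we may assume $m\ge n^\kappa$. We condition on a regular $Z$ and take $\sigma=\mathrm{Id}$, $t=1$.

Pairs that are not linked, including non-adjacent pairs, contribute at most $e^2\Lambda_1^2$ to $\Lambda_2$. Together with (8), this shows that $B_2^{\rm Id}\to0$ is sufficient for convergence.

**(c)** Since $\rho(u)^2\le2\lambda_1/N_u$, inequality (9) gives $\mathbb E\sqrt{B_2^{\rm Id}}\le C\lambda_1\log n$. As $\log n\le\kappa^{-1}\log m$, (c) follows.

**(a)** Let $T=\{u,u'\}$ be cheap, with $u$ at the row $v$. By (6), $\int_{A_0\cap A_1}\sqrt{f_{00}f_{11}}\le C(\log n)/n$. So the expectations of $\sqrt{R(T)}$ on $A_0\cap A_1$ sum to $O(\sqrt{m/n}\log n)\to0$.

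Outside $A_1$ we have $f_{11}\le ef_{10}$, and outside $A_0$ we have $f_{00}\le ef_{01}$. Integrating out the rest of the column, the expectation of $1\wedge R(T)$ on the remainder of $A$ is at most
$$e\int_{X_\tau\in A_0}P^v_Z\wedge P^v_{Z^u}+e\int_{X_\tau\in A_1}P^v_{Z^{u'}}\wedge P^v_{Z^T}.$$
By the deletion bound, both overlaps are at most $C\varepsilon(u)$. Apply (4) with $cm\le r\le m$, $b=C(\log n)/n$ and $K>2/\zeta$. The sum over all pairs is $O(\lambda_1)+o(1)$, which proves (a).

**(b)** On $\{\Lambda_1\le1\}$ we have $Y_T\ge R(T)/(2+R(T))$. Thus $\lambda_1+\lambda_2\to0$ implies condition 3.

Conversely, assume condition 3. By (8), only cheap pairs matter in $\lambda_2$. Call the entry shared by two cheap flips *mild* if $f_{10},f_{01},f_{11}$ all lie in $[f_{00}/2,2f_{00}]$. By (3), it fails to be mild with probability at most $n^{-1+o(1)}$ under each of the four laws. Also, $\rho(u)\le n^{-1/2+o(1)}$.

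If the shared entry is mild, then $Y_T\le4(1\wedge R^\circ(u))(1\wedge R^\circ(u'))$, where $R^\circ$ omits that entry. The two factors are independent, so mild entries contribute $O(\lambda_1^2)$ to $\lambda_2$.

For the other entries, fix the old and new labels of $u$ and $u'$. Restrict their vertices to two disjoint sets, each being half of a group. By symmetry this retains a fixed fraction of the expectation. Let $Y$ be the resulting sum of $Y_T1\{T\text{ not mild}\}$. We bound $\mathbb EY^2$; the diagonal terms sum to at most $\mathbb EY$.

*Overlapping pairs.* If $T,T'$ share the flip $u$, then $R(T)R(T')=R(u)\tilde R$. Here $\tilde R$ has the factor $f_{11}/f_{00}$ at the entries of $T$ and $T'$, and the factor $f_{10}f_{01}/f_{00}^2$ at the third entry among these vertices, if there is one. It has the single-flip factors elsewhere. Thus $Y_TY_{T'}\le1\wedge\tilde R\le\tilde R^{1/2}$. These terms sum to at most $n^3n^{-3/2}n^{-2}n^{o(1)}\to0$.

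*Disjoint pairs.* If an entry between $T$ and $T'$ is not mild, use $Y_TY_{T'}\le\sqrt{R(T)R(T')}$. These terms sum to at most $n^4n^{-2}n^{-3}n^{o(1)}\to0$. Otherwise, omitting those entries changes $Y_T$ and $Y_{T'}$ by bounded factors and makes them independent. The omitted entries are independent of the rest and are all mild with probability at least $1/2$. So these terms sum to at most $C(\mathbb EY)^2$.

We have shown $\mathbb EY^2\le\mathbb EY+C(\mathbb EY)^2+o(1)$. Since $Y\le\Lambda_2\to0$, the Paley–Zygmund inequality forces $\mathbb E[Y\mid Z]\to0$. Hence $\lambda_2\to0$. ∎

## 4. An example of application: an empty block

Consider the SBM with two equally likely groups. Let $F_{11}=F_{12}$ be Bernoulli with parameter $\xi$, and let $F_{22}$ be the Dirac mass at zero. Group 2 is then a planted independent set. Write $n\xi/2=\log n+d_n$, with $0\le d_n\le\log n$.

**Corollary 1.** *In this model, $\lambda_1\to0$ if and only if $d_n\to\infty$. The posterior converges if and only if $d_n-\log\log n\to\infty$.*

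*Proof.* Let $n_2$ be the size of group 2. The overlap $\varepsilon(u)$ is $(1-\xi)^{n_2}$ or $(1-\xi)^{n_2-1}$. So $\lambda_1=(1+o(1))e^{-d_n}$ for balanced $Z$, and Theorem 2(c) gives sufficiency.

Suppose that a node of group 1 has exactly one neighbour in group 2. Exchanging their labels gives another independent set of size $n_2$, hence a pair with $R(T)=1$. Given a balanced $Z$, the number of such nodes is binomial with mean of order $e^{-d_n}\log n$. Condition 3 therefore fails unless this mean tends to zero. ∎

For $d_n=\frac12\log\log n$, the one-vertex oracle makes no mistake w.h.p., while $\Lambda_2\to\infty$ and $p([Z])\to0$. Thus the radius two in Theorem 1 and the factor $\log m$ in Theorem 2(c) cannot be reduced.

The same holds in the LBM with $m=n$, two equally likely groups on each side, and only the block $(2,2)$ empty. Take a row of group 1 with a single 1 among the columns of group 2. Moving that row to group 2 and that column to group 1 gives $R(T)=(1-\xi)^{O(n^{2/3})}\to1$.

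## 5. Estimated parameters and decreasing connections density

Let $\xi=\xi_n\in(0,1]$, and consider
$$F_{ql}=(1-\xi)\delta_0+\xi\,G(\pi_{ql}),\qquad\pi_{ql}\in\Pi\subset\mathbb R^d,$$
where $\delta_0$ is the Dirac mass at zero. For $\theta=(\mu,\pi)$ with proportions at least $\mu_{\min}$, let $p^\theta$ be the posterior computed at $\theta$. The data, and all the notation of Section 2, correspond to the true value $\theta^\star$.

**Assumption 2.** The laws $G(\pi)$ have positive densities $g_\pi$ satisfying $|\log g_\pi-\log g_{\pi'}|\le J\|\pi-\pi'\|$. The function $J$ is finite and has an exponential moment under each $G(\pi^\star_{ql})$. The matrix $(G(\pi^\star_{ql}))$ does not depend on $n$, and it has distinct rows and distinct columns.

The conditions on $g_\pi$ hold for the Bernoulli, binomial, multinomial, Poisson and Gaussian families of [16], on the compact parameter sets used there, and for their zero-inflated versions. Let $\mathfrak S$ be the group of relabellings that leave the matrix of true laws invariant. For a flip $u$ at $v$, define the Chernoff information
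$$I(u)=\max_{0\le s\le1}\Big\{-\log\int(P_Z^v)^{1-s}(P^v_{Z^u})^s\Big\}.$$

**Lemma 3.** *Under Assumptions 1 and 2, for balanced $Z$,*
$$D(u)\asymp I(u)\asymp\xi N'_u,\qquad\rho(u)\le e^{-(1/2+c)I(u)},\qquad\varepsilon(u)\asymp\frac{e^{-I(u)}}{\sqrt{1+I(u)}}.$$

The last estimate is of the type obtained by Bahadur and Ranga Rao [5] and by Zhou and Li [22]. The Appendix gives a proof.

**Theorem 3.** *Let Assumptions 1 and 2 hold.*

*(a) The posterior at $\theta^\star$ converges if and only if, on each side of size $N$,*
$$\min_uI(u)-\log N+\tfrac12\log\log N\longrightarrow+\infty.\tag{11}$$

*(b) There are $\eta_0,C_0>0$, depending only on the family, $\pi^\star$ and $\mu_{\min}$, such that if $0\le\eta_n\le\eta_0$ and $n^{C_0\eta_n}\lambda_1\to0$, then*
$$\inf_{\theta:\ \|\pi-\pi^\star\|_\infty\le\eta_n}p^\theta(\{\sigma Z:\sigma\in\mathfrak S\})\longrightarrow1.$$

By Lemma 3, (11) is equivalent to $\lambda_1\to0$. Under (11), one may therefore take $\eta_n=M/\log n$ for any fixed $M$. So any estimator with error $O_{\mathbb P}(1/\log n)$ can be plugged in, even if it is computed from the same data.

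A fixed radius is allowed when $\lambda_1$ decays polynomially in $n$. This includes the regime $m\xi/\log n\to\infty$ of [16], although our radius is not explicit. For binary graphs, the sufficiency of (11) for exact recovery already follows from [20, 22] under their assumptions.

*Proof.* Part (a) follows from Lemma 3, Theorem 2(c) and part (b) with $\eta_n=0$. For (b), condition on a regular $Z$. Lemma 3 gives $m\xi\ge c\log n$, so $D(u)\ge c\log n$ for every flip.

The log-density of an entry is Lipschitz in $\pi$, with envelope $\bar J$ equal to $J$ away from zero and to $\xi J(0)$ at zero. For some fixed $t>0$, we have $\mathbb Ee^{t\bar J(X_\tau)}\le1+C\xi$. By Chernoff's bound, w.h.p. the sum of $\bar J(X_\tau)$ on every line is at most $C\xi N'_v$. On this event, simultaneously for all $S$, all $\sigma\in\mathfrak S$ and all $\theta$ in the ball,
$$\frac{p^\theta(\sigma Z^S)}{p^\theta(\sigma Z)}\le e^{\eta D(S)}R(S),\qquad\eta=C_1\Big(\eta_n+\frac1{\log n}\Big).\tag{12}$$
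The term $1/\log n$ accounts for the prior.

Next, every configuration $y$ can be written as $\sigma Z^S$ with $\sigma\in\mathfrak S$ and
$$\mathbb E\sqrt{R(S)}\le e^{-c_1D(S)}.\tag{13}$$
This is a version of Lemma 2 in [16]. Let $\sigma(q)$ be the most frequent label of $y$ in group $q$ of $Z$. If this map changes the law of some block, then $cnm$ entries differ by $H^2\ge c\xi$, and (13) holds with the identity relabelling. Otherwise the map is injective by Assumption 2, so it belongs to $\mathfrak S$. Each flip of $S$ then changes the law of $cN'_u$ entries joining it to unflipped vertices, and (13) follows again.

It suffices to show that the sum of $e^{\eta D(S)}R(S)$ over nonempty sets satisfying (13) tends to zero. Take $\eta_0$ small enough that $\eta\le c_1$. The expected square roots of the terms with $D(S)>n^{1-\kappa}$ sum to at most
$$e^{-c_1n^{1-\kappa}/4}\prod_u\big(1+e^{-c_1D(u)/4}\big)\le\exp\{-c_1n^{1-\kappa}/4+Cn^{1-c}\}.$$
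This tends to zero for a small fixed $\kappa$. The remaining sets are $\kappa$-small, because $D(u)\ge cN'_u(\log n)/m$. With $C_0=3C_1$, the hypothesis gives $n^{3\eta}\Lambda_1\to0$.

If $m<n^\kappa$, a $\kappa$-small set contains no column, so $R(S)=\prod_{u\in S}R(u)$. The flips with $D(u)>3\log n$ are negligible, since $\mathbb E\sqrt{R(u)}\le e^{-D(u)}$. The sum is then w.h.p. at most $\exp\{n^{3\eta}\Lambda_1+o(1)\}-1\to0$.

If $m\ge n^\kappa$, apply Proposition 2, after reducing $\eta_0$ so that $\eta\le\kappa/2$. Lemma 3 gives $\rho(u)\le N_u^{-1/2-c}$. By (9), $\mathbb E\sqrt{B_2^{\rm Id}}\le n^{-c+o(1)}$. Hence $n^{3\eta}B_2^{\rm Id}\to0$ if $\eta_0$ is small enough. ∎

**Remark (The radius is optimal).** Let $M_n\to\infty$ with $M_n\le\log\log n$. Consider the LBM with $\xi=1$, uniform proportions, $G(\pi)=\mathcal N(\pi,1)$, and
$$\pi^\star=\begin{pmatrix}0&2\\1&3\end{pmatrix},\qquad m=\big\lceil8\big(\log n-\tfrac12\log\log n+M_n\big)\big\rceil.$$
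Here $\mathfrak S$ is trivial. Row flips have $I(u)=m/8$ and column flips have $I(u)=n/2$, so (11) holds. Subtract $\eta=M_n/\log n$ from every entry of $\pi^\star$. A row of group 1 then prefers label 2 when its noise terms sum to more than $m(\frac12-\eta)$. This has probability of order $e^{3M_n}/n$, independently across rows. Thus $p^\theta(Z)\le1/2$ w.h.p.

## Appendix: Technical proofs

*Proof of Lemma 2.* We may assume that $\gamma>0$ is smaller than a constant depending on $K$. Divide the coordinates into $r=20K$ blocks, each containing a fraction between $1/(2r)$ and $2/r$ of the coordinates of every type $(a_j,b_j)$. Superscripts denote restrictions to blocks. With $\rho_0=\rho(a,b)$,
$$\rho_0^{2/r}\le\rho(a^k,b^k)\le\rho_0^{1/(2r)},\qquad|\rho(a^k,b'^k)-\rho(a^k,b^k)|\le\sqrt{2\gamma}.$$
If $\rho_0^{2/r}<\gamma^{1/5}$, each block has $\rho(a^k,b'^k)\le3\gamma^{1/20}$. Then $\varepsilon(a,b')\le3^r\gamma^K$, as required.

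Otherwise each block has $\rho(a^k,b'^k)\ge\gamma^{1/5}/2$. If $U$ is a union of at most two blocks, (1) and (2) give
$$\varepsilon(a^{U^c},b'^{U^c})\le32\gamma^{-4/5}\varepsilon(a,b').$$
Put $E_k=\{a^k>ea'^k\}$ and $E'_k=\{b'^k>eb^k\}$. Outside $\bigcup_{k,k'}(E_k\cap E'_{k'})$, either $a\le e^ra'$ or $b'\le e^rb$. There we have $a\wedge b'\le e^r(a'\wedge b'+a\wedge b)$.

On $E_k\cap E'_{k'}$, let $U$ be the union of blocks $k$ and $k'$, and use $a\wedge b'\le(a^U+b'^U)(a^{U^c}\wedge b'^{U^c})$. By (3), the integral over this set is at most
$$\{a(E_k)+b'(E'_{k'})\}\cdot32\gamma^{-4/5}\varepsilon(a,b')\le C\gamma^{1/5}\varepsilon(a,b').$$
For small $\gamma$, the sum of these $r^2$ terms is at most $\varepsilon(a,b')/2$. Move it to the left side. ∎

*Proof of Proposition 1.* Both $Z$ and $Z'$ are regular w.h.p. For regular $x,y$,
$$\mathbb P(Z=x,Z'=y)\le\sqrt{\mu(x)\mu(y)}\,\rho(P_x,P_y)\le\mu(x)e^{Cn^{2/3}}\rho(P_x,P_y).\tag{14}$$
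In the LBM, the same bound holds for $(W,W')$, with $e^{Cm^{2/3}}$ and with the row labels integrated out.

**A first bound.** Suppose that $\log m/\log n$ is bounded below. For regular $x,y$, put $\mathcal D=\sum_\tau H^2(f^\tau_x,f^\tau_y)$. For labels $q,q'$ on a side of size $N$, put
$$d(q,q')=\sum_{v'\text{ opposite}}H^2(F_{qx_{v'}},F_{q'y_{v'}}),$$
and let $\sigma(q)$ minimise $d(q,\cdot)$. The triangle inequality and Lemma 1, applied to $y$, give $d(q,q')\ge c\log N$ for $q'\ne\sigma(q)$.

We also have $\sum_vd(x_v,y_v)\le4\mathcal D+Q^2$. Indeed, the only terms not coming from entries are the terms $v'=v$ in the SBM. Each of these equals the contribution of the entry joining $v$ to another node with the same pair $(x_v,y_v)$, when such a node exists.

Let $E=\{v:y_v\ne\sigma(x_v)\}$. We obtain $\mathcal D+Q^2\ge c\sum_{v\in E}\log N_v$. There are boundedly many maps $\sigma$, so
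$$\sum_{y\text{ regular}}e^{-\mathcal D/2}\le C\prod_v(1+CN_v^{-c})\le e^{Cn^{1-c}}.$$
By (1) and (14), there is $c_0>0$ such that, for $(x,y)=(Z,Z')$, w.h.p. $\mathcal D\le n^{1-c_0}$ and $|E|\le n^{1-c_0}$.

If $m\ge n^{1-c_0/2}$, then $|E|\le mn^{-c_0/2}$. As $y$ is balanced, $\sigma$ is onto, hence a relabelling. The entries between vertices outside $E$ give $\mathcal D\ge cnmh_\sigma$. This proves (a) in that range.

**A bound for rectangular matrices.** Now take the LBM with $m\le n^{1-c_0/2}$. For regular column labellings $w,w'$, put
$$a_q=P_{q,w},\quad b_q=P_{q,w'},\quad M=\sum_q\alpha_qa_q,\quad M'=\sum_q\alpha_qb_q.$$
Given $w$, the rows are independent with law $M$. We first show that, for every permutation $s$,
$$\max_qH^2(a_q,b_{s(q)})\le C\Big\{H^2(M,M')+\frac\delta n+\sum_{q\ne q'}\varepsilon(a_q,b_{s(q')})\Big\}.\tag{15}$$

Partition the sample space into sets $E_q$ on which $k_q=\alpha_qa_q+\alpha_{s(q)}b_{s(q)}$ is largest. Put $\omega=\sum_{q\ne q'}\int k_q\wedge k_{q'}$, which is bounded by $C$ times the last two terms in the braces. Both $\|M1_{E_q}-\alpha_qa_q\|_1$ and $\|M'1_{E_q}-\alpha_{s(q)}b_{s(q)}\|_1$ are at most $\omega$. Hence
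$$\big\|\sqrt{\alpha_qa_q}-\sqrt{\alpha_{s(q)}b_{s(q)}}\big\|_2\le\sqrt2H(M,M')+2\sqrt\omega.$$
The square of the left side is at least $2\mu_{\min}H^2(a_q,b_{s(q)})$, which proves (15).

Let $\gamma=\min_s\max_qH^2(a_q,b_{s(q)})$. We claim that, uniformly over regular $w,w'$,
$$H^2(M,M')\ge c\gamma-C\delta/n.\tag{16}$$
For $\gamma$ below a small constant, this follows from (15) and Lemma 2 with $K=2$. For larger $\gamma$, it is enough to show that $H(M,M')\to0$ forces $\gamma\to0$.

Pass to a subsequence along which each sum $\sum_jH^2(F_{qw_j},F_{q'w'_j})$ is bounded or diverges. In the divergent case, $\varepsilon(a_q,b_{q'})\to0$. Since $\varepsilon(a_q,M')\ge\alpha_q-o(1)$, each $q$ has some $q'$ for which the sum is bounded. By Lemma 1 and the triangle inequality, this correspondence is a permutation $s$, and all the other sums diverge. Then (15) gives $\gamma\to0$, proving (16).

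Put $\Gamma=\min_s\Gamma_s(w,w')$. By (1), $n\gamma\ge c\min(n,\Gamma)$. So (16) gives
$$\rho(M,M')^n\le C(e^{-cn}+e^{-c\Gamma}).$$
For fixed $s$ and each column label $l$, let $\sigma(l)$ minimise $n\sum_qH^2(F_{ql},F_{s(q)l'})$ over $l'$. By Lemma 1 and the triangle inequality, every other $l'$ gives at least $c\log m$. Consequently $\sum_{w'}e^{-c\Gamma/2}\le C\exp(Lm^{1-c'})$ for some $c'>0$. For $c_1<\min(c',1/3)$, the column version of (14) yields
$$\mathbb P\big(\Gamma(W,W')>m^{1-c_1}\big)\le o(1)+Ce^{Cm^{2/3}}\big(L^me^{-cn}+e^{Lm^{1-c'}-cm^{1-c_1}/2}\big)\to0.$$

Thus, w.h.p., some $s$ has $\Gamma_s(W,W')\le m^{1-c_1}$. At most $m^{1-c_1}$ columns then have $W'_j\ne\sigma(W_j)$, so $\sigma$ permutes the column labels. Extend $\sigma$ by $s$ on the rows. The remaining columns give $nh_\sigma\le Cm^{-c_1}$. This proves (b).

If $\log m/\log n$ is also bounded below, then $d(q,s(q))\le\Gamma_s/n\le1$. So $s$ is the row map in the first bound, and at most $n^{1-c_0}$ rows disagree with it. This completes (a). ∎

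*Proof of Lemma 3.* Two distinct block laws differ away from zero, so their squared Hellinger distance is of order $\xi$. Hence $D(u)\asymp\xi N'_u$.

For two block laws $f,f'$, the function $-\xi^{-1}\log\int f^{1-s}f'^s$ extends continuously to $(s,\xi)\in[0,1]^2$. Its value at $\xi=0$ is the integral of $(1-s)g+sg'-g^{1-s}g'^s$ away from zero. It is concave in $s$ and vanishes at $s=0,1$. It is positive in between when the laws differ. By compactness, $I(u)\asymp\xi N'_u$, and the maximiser $s^*$ lies in $[c,1-c]$. Concavity then gives the bound on $\rho(u)$.

Let $\ell=\log(P^v_{Z^u}/P^v_Z)$, and let $\tilde{\mathbb E}$ be expectation under the product law proportional to $(P_Z^v)^{1-s^*}(P^v_{Z^u})^{s^*}$. Then
$$\varepsilon(u)=e^{-I(u)}\,\tilde{\mathbb E}\min\big(e^{-s^*\ell},e^{(1-s^*)\ell}\big).$$
Under this law, $\ell$ is a centred sum of independent terms. Since $s^*\in[c,1-c]$, each term has third absolute moment $O(\xi)$. Each term with distinct laws has variance of order $\xi$. The total variance is therefore of order $I(u)$.

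By the Berry–Esseen theorem, any interval of length one has probability at most $C/\sqrt{I(u)}$. For large $I(u)$, a sufficiently long fixed interval around zero has probability at least $c/\sqrt{I(u)}$. This proves the estimate on $\varepsilon(u)$ for large $I(u)$. For bounded $I(u)$, it follows from (1). ∎

## References

[1] Abbe, E. (2018). Community detection and stochastic block models: recent developments. *J. Mach. Learn. Res.* **18**(177), 1–86.

[2] Abbe, E., Bandeira, A.S. and Hall, G. (2016). Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* **62**, 471–487.

[3] Abbe, E. and Sandon, C. (2015). Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms. arXiv:1503.00609.

[4] Avrachenkov, K., Dreveton, M. and Leskelä, L. (2020). Community recovery in non-binary and temporal stochastic block models. arXiv:2008.04790.

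[5] Bahadur, R.R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31**, 1015–1027.

[6] Braun, G. and Tyagi, H. (2022). Minimax optimal clustering of bipartite graphs with a generalized power method. arXiv:2205.12104.

[7] Celisse, A., Daudin, J.-J. and Pierre, L. (2012). Consistency of maximum-likelihood and variational estimators in the stochastic block model. *Electron. J. Stat.* **6**, 1847–1899.

[8] Cerqueira, A. and Leonardi, F. (2023). Optimal recovery by maximum and integrated conditional likelihood in the general stochastic block model. arXiv:2311.10153.

[9] Dreveton, M., Fernandes, F.S. and Figueiredo, D.R. (2023). Exact recovery and Bregman hard clustering of node-attributed stochastic block model. arXiv:2310.19854.

[10] Esposito, A.R. (2026). Minimax quantile bounds via information measures. arXiv:2608.20857.

[11] Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* **20**, 1893–1901.

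[12] Govaert, G. and Nadif, M. (2003). Clustering with block mixture models. *Pattern Recognition* **36**, 463–473.

[13] Holland, P.W., Laskey, K.B. and Leinhardt, S. (1983). Stochastic blockmodels: first steps. *Social Networks* **5**, 109–137.

[14] Kleijn, B.J.K. and van Waaij, J. (2021). Confidence sets in a sparse stochastic block model with two communities of unknown sizes. arXiv:2108.07078.

[15] Liu, B., Wang, J. and Yue, M.-C. (2026). Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.

[16] Mariadassou, M. and Matias, C. (2015). Convergence of the groups posterior distribution in latent or stochastic block models. *Bernoulli* **21**, 537–573.

[17] Mossel, E., Neeman, J. and Sly, A. (2016). Consistency thresholds for the planted bisection model. *Electron. J. Probab.* **21**.

[18] Ndaoud, M., Sigalla, S. and Tsybakov, A.B. (2019). Improved clustering algorithms for the bipartite stochastic block model. arXiv:1911.07987.

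[19] Yun, S.-Y. and Proutière, A. (2016). Optimal cluster recovery in the labeled stochastic block model. *Advances in Neural Information Processing Systems* **29**.

[20] Zhou, Z. (2026). Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531.

[21] Zhou, Z. and Amini, A.A. (2018). Optimal bipartite network clustering. arXiv:1803.06031.

[22] Zhou, Z. and Li, P. (2018). Non-asymptotic Chernoff lower bound and its application to community detection in stochastic block model. arXiv:1812.11269.
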